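\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kr}{\mathcal{K}_{\mathrm{red}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the steady states of the\\ Vlasov-Nordstr\"om-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alc\'antara F\'elix and Calogero proved that the confined Vlasov-Nordstr\"om-Fokker-Planck system has, for every mass, a steady state that minimizes the entropy functional. A short proof of this theorem is given, in which no compactness argument is used. It is shown that the J\"uttner distribution is a concave function of the gravitational potential wherever the latter is non-positive. Consequently, once the distribution function is eliminated, the variational problem is uniformly convex and is solved by the parallelogram law. The same concavity yields the uniqueness of the steady state for all masses, which had been obtained only for small mass.
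\end{abstract}

\section{Introduction}

The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system describes relativistic particles that undergo diffusion and friction in a thermal bath and attract one another through a scalar gravitational field. Its unknowns are the distribution function $f(t,x,p)\geq 0$, where $x,p\in\R^3$, and the potential $\phi(t,x)$. With all physical constants equal to one, the system reads
\begin{subequations}\label{vnfp}
\begin{align}
&\partial_tf+\nabla_pH\cdot\nabla_xf-\nabla_xH\cdot\nabla_pf=\nabla_p\cdot\left(\Lambda_\phi\nabla_pf+e^{2\phi}pf\right),\label{fp}\\
&\partial_t^2\phi-\Delta_x\phi=-e^{2\phi}\int_{\R^3}\frac{f}{\sqrt{e^{2\phi}+|p|^2}}\dd p,\label{wave}
\end{align}
\end{subequations}
where
\[
H=\sqrt{e^{2\phi}+|p|^2}+V(x),\qquad \Lambda_\phi=\frac{e^{4\phi}I+e^{2\phi}p\otimes p}{\sqrt{e^{2\phi}+|p|^2}}.
\]
The only hypotheses on the external potential $V$ are
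\begin{equation}\label{V}
V\in C^1(\R^3),\qquad e^{-V}\in L^1(\R^3).
\end{equation}

The model is due to Alc\'antara F\'elix and Calogero~\cite{AC}; time-dependent solutions in the frictionless case are studied in~\cite{ACP,CLY}. The main theorem of~\cite{AC}, namely~\cite[Thm.~5.1]{AC}, asserts that for {\it every} $M>0$ there is a steady state of mass $M$ which minimizes the entropy functional. For the non-relativistic gravitational model, the corresponding existence result in~\cite{BD} requires a small mass.

The proof in~\cite{AC}, which is the only one we know of, adapts the method of Dolbeault~\cite{dol} to a minimizing sequence of pairs $(f_n,\phi_n)$. Concentration and escape of mass are ruled out to obtain weak $L^1$ compactness of $f_n$, and a compact Sobolev embedding is applied to $\phi_n$. A quantitative entropy inequality then gives pointwise convergence of $f_n$, and lower semicontinuity is used to pass to the limit.

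Our purpose is to show that none of these steps is needed. In Section~\ref{basic} we minimize explicitly over $f$, which leaves a functional of $\phi$ alone. We also observe that the weight $\exp(-\sqrt{e^{2\phi}+|p|^2})$ is {\it concave} in $\phi\leq0$, whereas its Newtonian analogue $\exp(-|p|^2/2-\phi)$ is convex. The reduced functional is therefore uniformly convex on non-positive potentials, even though the force is attractive. In Section~\ref{existence} we deduce that non-positive minimizing sequences are Cauchy sequences, and the theorem follows from the Sobolev inequality and dominated convergence. The rest of the paper is not needed for this proof. Section~\ref{uniqueness} removes the smallness of the mass from the uniqueness result of~\cite{AC}, and Appendix~\ref{plasma} recovers by the same method the companion result of~\cite{AC} for plasmas.

Several of our ingredients are well known. Minimizing over $f$ is the Gibbs variational principle, which appears in~\cite[Lemma~1.1]{dol} and is used in~\cite{AC} to modify a minimizing sequence. Convex functionals of the potential alone are a classical tool for repulsive forces, see~\cite{GL,dol91}, and a related reduction in stellar dynamics is found in~\cite{rein}. The restriction to $\phi\leq0$ is made in~\cite{AC}, following~\cite{CSS}, and our last step, the first variation in $\phi$, is the same as in~\cite{AC}. The parallelogram law is used as in the proof of the projection theorem in Hilbert spaces. To our knowledge, the concavity and its use in this problem are new.

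\section{Basic properties of the entropy functional}\label{basic}

In this section we formulate the variational problem and eliminate $f$ from it. For $f\geq0$ the entropy functional is\footnote{We set $0\log0=0$ and $u^+=\max(u,0)$, and write $\|\cdot\|$ for the norm of $L^2(\R^3)$. The variable $\psi$ stands for $\partial_t\phi$.}
\[
\K[f,\phi,\psi]=\int_{\R^6}f\left(\sqrt{e^{2\phi}+|p|^2}+V+\log f\right)\dd p\dd x+\frac12\|\nabla\phi\|^2+\frac12\|\psi\|^2.
\]
Fix $M>0$. Let $\Gamma_M$ consist of the functions $f\geq0$ of mass $\int f\dd p\dd x=M$ such that
\[
\int_{\R^6}f\left(\sqrt{1+|p|^2}+V+\log^+f\right)\dd p\dd x<\infty.
\]
Let $D^1$ be the space of those $\phi\in L^1_{\mathrm{loc}}(\R^3)$ for which $\nabla\phi\in L^2$ and the sets $\{|\phi|>a\}$, $a>0$, have finite measure. The problem posed in~\cite{AC} is
\[
K(M)=\inf\{\K[f,\phi,\psi]\,:\,f\in\Gamma_M,\ \phi\in D^1,\ \psi\in L^2(\R^3)\}.
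\]
We use two standard facts about $\phi\in D^1$, see~\cite[Thm.~8.3, Cor.~6.18]{LL}. The Sobolev inequality $\|\phi\|_{L^6}\leq C\|\nabla\phi\|$ holds, and $\min(\phi,0)$ belongs to $D^1$, with gradient $\chi_{\{\phi<0\}}\nabla\phi$.

\subsection{Concavity of the J\"uttner distribution}

For $s\in\R$ and $p\in\R^3$ we write
\[
\eps(s,p)=\sqrt{e^{2s}+|p|^2},\qquad w(s,p)=e^{-\eps(s,p)}.
\]

\begin{lemma}\label{concave}
For all $s,p$ we have $0<w\leq e^{-|p|}$ and $0<-\partial_sw\leq e^{-|p|/2}$. Moreover $w(\cdot,p)$ is concave on $(-\infty,0]$.
\end{lemma}

\begin{proof}
Since $\partial_s\eps=e^{2s}/\eps$,
\begin{equation}\label{derivatives}
\partial_sw=-\frac{e^{2s}}{\eps}\,w,\qquad \partial_s^2w=\left(2-\frac{e^{2s}}{\eps^2}-\frac{e^{2s}}{\eps}\right)\partial_sw.
\end{equation}
Now $\eps\geq\max(e^s,|p|)$. Hence $w\leq e^{-|p|}$ and $-\partial_sw\leq\eps e^{-\eps}\leq e^{-\eps/2}\leq e^{-|p|/2}$. For the same reason the bracket in~\eqref{derivatives} is at least $1-e^s$, which is non-negative for $s\leq0$.
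\end{proof}

\subsection{The reduced functional}

For a measurable $\phi:\R^3\to\R$ we define
\[
\Theta[\phi]=\int_{\R^6}w(\phi(x),p)\,e^{-V(x)}\dd p\dd x,\qquad m_\phi=\frac{M}{\Theta[\phi]}\,w(\phi,p)\,e^{-V}.
\]
By~\eqref{V}, $0<\Theta[\phi]\leq\int e^{-|p|-V}\dd p\dd x<\infty$. Thus $m_\phi$ has mass $M$, and the reduced functional
\[
\Kr[\phi]=\frac12\|\nabla\phi\|^2+M\log\frac{M}{\Theta[\phi]}
\]
is finite and bounded below on $D^1$.

\begin{lemma}\label{reduction}
Let $f\geq0$ have mass $M$, and let $\phi\in D^1$, $\psi\in L^2$. Then $\K[f,\phi,\psi]\geq\Kr[\phi]$, with equality if and only if $f=m_\phi$ and $\psi=0$. Moreover $K(M)=\inf_{D^1}\Kr$.
\end{lemma}

\begin{proof}
Substituting $\eps(\phi,p)+V=\log(M/\Theta[\phi])-\log m_\phi$ gives
\begin{equation}\label{gibbs}
\K[f,\phi,\psi]=\Kr[\phi]+\frac12\|\psi\|^2+\int_{\R^6}f\log\frac{f}{m_\phi}\dd p\dd x.
\end{equation}
Pointwise, $f\log(f/m_\phi)\geq f-m_\phi$, with equality only where $f=m_\phi$, and $f-m_\phi$ has integral zero. So both sides of~\eqref{gibbs} are well defined in $(-\infty,\infty]$ and the first claim holds.

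For the second claim, let $f_R=c_R\,m_\phi\,\chi_{\{|x|\leq R\}}$, where the constant $c_R$ makes the mass equal to $M$. Since $V$ is locally bounded, $f_R\in\Gamma_M$. By~\eqref{gibbs}, $\K[f_R,\phi,0]=\Kr[\phi]+M\log c_R$, and $c_R\to1$ as $R\to\infty$.
\end{proof}

\section{Existence of steady states}\label{existence}

We can now prove~\cite[Thm.~5.1]{AC}.

\begin{theorem}\label{main}
Assume~\eqref{V}. For every $M>0$ there exists $\phi_0\in D^1$, $\phi_0\leq0$, which solves
\begin{equation}\label{elliptic}
\Delta\phi=e^{2\phi}\int_{\R^3}\frac{m_\phi}{\sqrt{e^{2\phi}+|p|^2}}\dd p
\end{equation}
in the sense of distributions. The pair $(m_{\phi_0},\phi_0)$ is a steady state of~\eqref{vnfp} with mass $M$, and it minimizes the entropy functional: $K(M)=\K[m_{\phi_0},\phi_0,0]$.
\end{theorem}

\begin{proof}
The argument has two steps.

{\it Step 1: $\Kr$ attains its infimum.} Let $\Kr[\phi_n]\to K(M)$. Replacing $\phi_n$ by $\min(\phi_n,0)$ neither increases $\|\nabla\phi_n\|$ nor decreases $\Theta[\phi_n]$, so we may assume $\phi_n\leq0$. Then, by the concavity of $w$,
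\[
\Theta\Big[\frac{\phi_n+\phi_k}{2}\Big]\geq\frac{\Theta[\phi_n]+\Theta[\phi_k]}{2}\geq\sqrt{\Theta[\phi_n]\,\Theta[\phi_k]}.
\]
Together with the parallelogram law, this gives
\begin{align*}
\frac14\|\nabla\phi_n-\nabla\phi_k\|^2&\leq\Kr[\phi_n]+\Kr[\phi_k]-2\Kr\Big[\frac{\phi_n+\phi_k}{2}\Big]\\
&\leq\Kr[\phi_n]+\Kr[\phi_k]-2K(M)\longrightarrow0\qquad(n,k\to\infty).
\end{align*}
By the Sobolev inequality there is therefore $\phi_0\in D^1$, $\phi_0\leq0$, such that $\phi_n\to\phi_0$ in $L^6$ and $\nabla\phi_n\to\nabla\phi_0$ in $L^2$. Along a subsequence $\phi_n\to\phi_0$ a.e., and then $\Theta[\phi_n]\to\Theta[\phi_0]$, the integrands being dominated by $e^{-|p|-V}$. Hence
\[
K(M)=\Kr[\phi_0]=\K[m_{\phi_0},\phi_0,0].
\]

{\it Step 2: The minimizer is a steady state.} Let $\eta\in C_c^\infty(\R^3)$. The bound $|\partial_sw|\leq e^{-|p|/2}$ allows us to differentiate $h\mapsto\Theta[\phi_0+h\eta]$ under the integral sign. Since $\phi_0$ minimizes $\Kr$ on all of $D^1$, we get from~\eqref{derivatives}
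\[
0=\frac{d}{dh}\Kr[\phi_0+h\eta]\Big|_{h=0}=\int_{\R^3}\nabla\phi_0\cdot\nabla\eta\dd x+\int_{\R^6}\frac{e^{2\phi_0}\,m_{\phi_0}}{\sqrt{e^{2\phi_0}+|p|^2}}\,\eta\dd p\dd x.
\]
This is~\eqref{elliptic}, the static form of~\eqref{wave}. Finally, $f=m_{\phi_0}$ is a constant multiple of $e^{-H}$, so that $\nabla_{x,p}f=-f\,\nabla_{x,p}H$ in $L^2_{\mathrm{loc}}$ by the chain rule. The left side of~\eqref{fp} thus vanishes. So does the right side, because $\Lambda_{\phi_0}\nabla_pH=e^{2\phi_0}p$.
\end{proof}

We end this section with two remarks on the statement. Firstly, as in~\cite{AC}, minimality means the identity $K(M)=\K[m_{\phi_0},\phi_0,0]$. By Lemma~\ref{reduction} the steady state is in fact a minimizer among all $f\geq0$ of mass $M$. It belongs to the smaller class $\Gamma_M$ exactly when $V^+e^{-V}\in L^1$. Indeed $m_{\phi_0}$ lies between two positive multiples of $e^{-|p|-V}$, and so $V+\log^+m_{\phi_0}$ differs from $V^+$ by at most $C+|p|$.

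Secondly, the theorem is stated, as in~\cite{AC}, for unit physical constants. At inverse temperature $\gamma$ the weight is $e^{-\gamma\eps}$, and the bracket in~\eqref{derivatives} is at least $1-\gamma e^s$, so the same proof works for $\gamma\leq1$. For $\gamma>1$ existence still follows from Lemma~\ref{reduction}, at the price of one compactness theorem. The norms $\|\nabla\phi_n\|$ are bounded, so by weak compactness and Rellich's theorem a subsequence satisfies $\nabla\phi_n\rightharpoonup\nabla\phi_0$ in $L^2$ and $\phi_n\to\phi_0$ a.e. Then $\|\nabla\phi_0\|\leq\liminf\|\nabla\phi_n\|$ and $\Theta[\phi_n]\to\Theta[\phi_0]$, so $\phi_0$ is a minimizer and Step~2 applies. We make no uniqueness claim for $\gamma>1$.

\section{Uniqueness of steady states}\label{uniqueness}

In~\cite{AC} a contraction argument gives, for small $M$, the uniqueness of bounded solutions of~\eqref{elliptic} that tend to zero at infinity. In this section we use Lemma~\ref{concave} to treat all masses. We work in the class
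\begin{equation}\label{decay}
\phi\in L^1_{\mathrm{loc}}(\R^3),\qquad \lim_{R\to\infty}R^{-3}\int_{|x|\leq R}|\phi|\dd x=0,
\end{equation}
which contains those solutions, and also contains $D^1\subset L^6$.

Two classical facts about $u\in L^1_{\mathrm{loc}}(\R^3)$ are needed. If $\Delta u\geq0$, then for a.e.\ $x$ the value $u(x)$ is at most the average of $u$ over every ball centered at $x$, see~\cite[Thm.~9.3]{LL}; in particular $u\leq0$ if $u$ satisfies~\eqref{decay}. If $\Delta u\in L^1_{\mathrm{loc}}$, then Kato's inequality $\Delta u^+\geq\chi_{\{u\geq0\}}\Delta u$ holds in the sense of distributions~\cite{kato,BP}.

\begin{proposition}
For every $M>0$, $\phi_0$ is the only distributional solution of~\eqref{elliptic} in the class~\eqref{decay}.
\end{proposition}

\begin{proof}
Equation~\eqref{elliptic} can be written as
\[
\Delta\phi=\frac{M}{\Theta[\phi]}\,e^{-V}g(\phi),\qquad g(s)=-\int_{\R^3}\partial_sw(s,p)\dd p.
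\]
By Lemma~\ref{concave}, $g$ is positive and bounded on $\R$, and non-decreasing on $(-\infty,0]$. Let $\phi_1,\phi_2$ be two solutions, labeled so that $\Theta[\phi_1]\leq\Theta[\phi_2]$. Both are subharmonic, hence non-positive. It follows that $\Delta\phi_1\geq\Delta\phi_2$ a.e.\ on $\{\phi_1\geq\phi_2\}$. By Kato's inequality $(\phi_1-\phi_2)^+$ is subharmonic, so $\phi_1\leq\phi_2$. As $w$ is strictly decreasing in $s$, this is compatible with $\Theta[\phi_1]\leq\Theta[\phi_2]$ only if $\phi_1=\phi_2$ a.e.
\end{proof}

In particular, by Lemma~\ref{reduction} and Step~2, $(m_{\phi_0},\phi_0,0)$ is the only minimizer of $\K$ with mass $M$.

\appendix
\section{The Vlasov-Maxwell-Fokker-Planck system}\label{plasma}

The plasma counterpart of Theorem~\ref{main} is obtained in~\cite{AC} by reduction to~\cite[Prop.~2.2]{dol}. In this appendix we check that it also follows from the two steps above, applied to the classical Poisson-Boltzmann functional, cf.~\cite{GL,dol91}. We write $\rho_f=\int f\dd p$ and redefine
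\begin{gather*}
\K[f,E,B]=\int_{\R^6}f\left(\sqrt{1+|p|^2}+V+\log f\right)\dd p\dd x+\frac12\|E\|^2+\frac12\|B\|^2,\\
\Theta[U]=\int_{\R^6}e^{-\sqrt{1+|p|^2}-V-U}\dd p\dd x,\qquad m_U=\frac{M}{\Theta[U]}\,e^{-\sqrt{1+|p|^2}-V-U}.
\end{gather*}
We call $(f,E,B)$ admissible if $f\geq0$ has mass $M$, $E,B\in L^2$, $\nabla\cdot E=\rho_f$ and $\nabla\cdot B=0$.

\begin{proposition}
Assume~\eqref{V}. For every $M>0$ there exists $0\leq U_0\in D^1$ such that $-\Delta U_0=\rho_{f_0}$, where $f_0=m_{U_0}$. The steady state $(f_0,E_0,0)$, with $E_0=-\nabla U_0$, is the unique admissible minimizer of $\K$. The infimum is unchanged if one requires $f\in\Gamma_M$.
\end{proposition}

\begin{proof}
Let $\mathcal{F}[U]=\frac12\|\nabla U\|^2+M\log\Theta[U]\in(-\infty,\infty]$. Jensen's inequality on the unit ball gives $\log\Theta[U]\geq-C-C\|U\|_{L^6}$, so $\mathcal{F}$ is bounded below on $D^1$. Moreover $\mathcal{F}[U^+]\leq\mathcal{F}[U]$, and $\log\Theta$ is convex by H\"older's inequality. Step~1 therefore produces a minimizer $U_0\geq0$ of $\mathcal{F}$, and its first variation gives $-\Delta U_0=\rho_{f_0}$.

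For an admissible triple and $0\leq U\in D^1$ we have
\begin{equation}\label{parts}
\int_{\R^3}\rho_fU\dd x=-\int_{\R^3}E\cdot\nabla U\dd x.
\end{equation}
For bounded $U$ with compact support this follows by mollification. In general we use $\zeta(x/n)\min(U,n)$, where $\zeta\in C_c^\infty$ is radially non-increasing and equals one on the unit ball. These functions increase to $U$. Their gradients converge to $\nabla U$ in $L^2$, since the term containing $\nabla\zeta$ has norm at most $\|\nabla\zeta\|_{L^3}\|U\|_{L^6(|x|\geq n)}$.

Substituting as in~\eqref{gibbs} and using~\eqref{parts} with $U=U_0$, we find
\[
\K[f,E,B]-\K[f_0,E_0,0]=\int_{\R^6}f\log\frac{f}{f_0}\dd p\dd x+\frac12\|E-E_0\|^2+\frac12\|B\|^2,
\]
which proves minimality and uniqueness.

For the last claim take $f_R=c_Rf_0\chi_{\{|x|\leq R\}}\in\Gamma_M$ as before. For $\eta\in C_c^\infty$, \eqref{parts} with $U=|\eta|$ gives
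\[
\Big|\int_{\R^3}\rho_{f_R}\eta\dd x\Big|\leq c_R\int_{\R^3}\rho_{f_0}|\eta|\dd x\leq c_R\|E_0\|\,\|\nabla\eta\|.
\]
By the Riesz representation theorem there is $E_R$ with $\nabla\cdot E_R=\rho_{f_R}$ and $\|E_R\|\leq c_R\|E_0\|$. Again by~\eqref{parts}, $\int E_R\cdot E_0\dd x=\int\rho_{f_R}U_0\dd x\to\|E_0\|^2$. Hence $E_R\to E_0$ in $L^2$ and $\K[f_R,E_R,0]\to\K[f_0,E_0,0]$.
\end{proof}

\end{document}
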